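\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newcommand{\ii}{\mathbb{I}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\cdes}{\mathrm{cdes}}

\begin{document}

\begin{center}
{\bf Cyclic Descents and the Approximability of Train Marshalling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Running head: Approximability of Train Marshalling}
\end{center}

{\bf Abstract}: The train marshalling problem asks for the least number $K$ of tracks on which the cars of a train can be grouped by destination in one pass. Dahlhaus and coauthors showed in 2000 that the problem is NP-hard and can be approximated within a factor of 2. This paper determines its approximability: the best additive error attainable in polynomial time has order exactly $\log K$. A deterministic algorithm uses at most $K+4\log_2 K+20$ tracks, and unless P$=$NP no polynomial time algorithm achieves $K+\frac{1}{300}\log_2 K+O(1)$, even with at most four cars per destination. The same threshold holds for minimum congestion embedding of a hypergraph in a cycle. The idea behind the lower bound also shows that it is NP-hard to distinguish three permutations of $n$ symbols with discrepancy at most 2 from three permutations with discrepancy of order $\log n$.

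\section{Introduction}

A freight train entering a classification yard has to be rearranged so that cars with a common destination are next to each other. The cars $1,\dots,n$ arrive in this order, and each is sent to one of $k$ parallel tracks, where it stops behind the cars already there. The outgoing train consists of the contents of the first track, then the contents of the second, and so on. Given a partition of $\{1,\dots,n\}$ into destinations $D_1,\dots,D_m$, the {\it train marshalling problem} asks for the least number $K$ of tracks with which every $D_j$ can be made consecutive. See the survey \cite{GMMW} for background.

This is a question about descents. Write $\des(\pi)$ for the number of $i<n$ with $\pi_i>\pi_{i+1}$. A permutation $\pi=\pi_1\cdots\pi_n$ can be produced on $k$ tracks exactly when it is a concatenation of at most $k$ increasing sequences. Calling $\pi$ {\it grouped} if each destination is consecutive in it, one therefore has
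\[ K = 1+\min\{\des(\pi): \pi \mbox{ is grouped}\}. \]
For example if the destinations are $\{1,4\},\{2,5\},\{3,6\}$, then $1\ 4\ 5\ 2\ 3\ 6$ is grouped and two tracks suffice.

The problem goes back to Zhu and Zhu \cite{ZZ}. Dahlhaus, Horak, Miller and Ryan \cite{DHMR} proved that it is NP-hard, and Dahlhaus, Manne, Miller and Ryan \cite{DMMR} gave a 2-approximation. Beygang, Dahms and Krumke \cite{BDK} showed that 2 is the optimal ratio for deterministic online algorithms. There are exact algorithms whose running time is exponential in $K$ \cite{BFF} or in $m$ (\cite{RR}, \cite{FT}), and there are heuristics \cite{DS}. As far as we know, the factor 2 has not been improved, and no known result excludes an algorithm with additive error 1.

We close this gap from both sides. Theorem \ref{upper} gives a deterministic polynomial time algorithm which uses at most
\[ K+4\log_2 K+20 \]
tracks. In particular the problem has an efficient polynomial time approximation scheme. Theorem \ref{lower} shows that unless P$=$NP, no polynomial time algorithm always uses at most
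\[ K+\frac{1}{300}\log_2 K+O(1) \]
tracks, even if each destination has at most four cars. Thus the optimal additive error is determined up to a constant factor. We have not tried to optimize the constants.

Both theorems apply as well to a routing problem from circuit design and ring networks. Here one is given a hypergraph on the vertices of a cycle, and must connect each hyperedge by a path in the cycle so as to minimize the largest number $L$ of paths through a link. Ganley and Cohoon \cite{GC} proved that this is NP-hard, Gonzalez \cite{Go} gave a 2-approximation, and Deng and Li \cite{DL} gave a polynomial time approximation scheme. We replace the error $\epsilon L$ of that scheme by $O(\log L)$ and show that this order is best possible.

The proofs begin by making the problem invariant under rotation. One places the cars on a circle and counts cyclic descents, which changes the objective by at most 1. (The exchange of descents for cyclic descents in order to gain a symmetry is used by Fulman \cite{Fu} in the study of riffle shuffles.) The number of cyclic descents is a winding number, and an Euler circuit then shows that the order of the destinations hardly matters: all that has to be chosen is the arc occupied by each destination. This is the routing problem of the previous paragraph. We round its linear program by the method of repeatedly passing to basic solutions, as in Karmarkar and Karp \cite{KK} and Bohus \cite{Bo}. A preliminary step makes the error logarithmic in the optimum rather than in $n$.

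The lower bound needs a different idea. Nesting a hard instance inside itself, in the style of Chuzhoy and Naor \cite{CN}, multiplies the size by a polynomial factor for each unit of error, so in polynomial time it yields only a constant. We instead attach to each variable of a formula a binary tree of logarithmic depth $d$. The tree causes no error if the variable is wholly true or wholly false, but causes an error of order $d$ if the variable is split between the two values. The number of levels then affects the size only through a factor $2^{O(d)}$.

This idea has a second application. The discrepancy of three permutations of $n$ symbols is the minimum, over colorings of the symbols by $\pm 1$, of the largest absolute value of a prefix sum. Bohus \cite{Bo} showed that a coloring with prefix sums $O(\log n)$ can be found in polynomial time. Newman, Neiman and Nikolov \cite{NNN} disproved a conjecture of Beck by constructing examples where order $\log n$ is necessary. Theorem \ref{three} shows that it is NP-hard to tell discrepancy at most 2 from discrepancy $\Omega(\log n)$, so the approximation ratio of Bohus's algorithm has optimal order. For general set systems, the analogous hardness result matching Spencer's theorem is due to Charikar, Newman and Nikolov \cite{CNN}.

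The paper is organized as follows. Section \ref{cyclic} relates marshalling to congestion on a cycle. Section \ref{round} gives the algorithm. Section \ref{hard} proves the matching hardness result, and shows that the linear program itself has a logarithmic gap. Section \ref{perms}, which can be read independently, treats three permutations.

\section{Cyclic descents and congestion} \label{cyclic}

This section shows that $K$ differs by at most 1 from the optimal congestion of the hypergraph of destinations. Throughout we assume that $n \geq 2$.

Place $1,\dots,n$ clockwise on a circle. Link $i$ joins $i$ to $i+1$, and link $n$ joins $n$ to $1$. A subset $D$ of size at least 2 divides the circle into $|D|$ {\it gaps}, which are the paths between cyclically consecutive elements of $D$. An {\it arc} of $D$ is the path obtained from the circle by omitting one gap. We orient arcs clockwise. A singleton has one arc, which contains no link.

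An {\it embedding} of nonempty sets $D_1,\dots,D_m$ is a choice of one arc for each set. The {\it load} of a link is the number of chosen arcs containing it, and the {\it congestion} is the largest load. Let $L$ denote the least congestion of an embedding. These definitions make sense for any hypergraph, but in Proposition \ref{euler} the sets are the destinations of a train.

The proof of the upper bound uses the familiar device of adding unit arcs to make a circular routing problem Eulerian; see for instance \cite{AK}. The description of a marshalling as a walk through repeated copies of $1,\dots,n$ is attributed to Knuth in \cite{FT}.

\begin{prop} \label{euler} For any train, $L \leq K \leq L+1$. Moreover an embedding of congestion $\ell$ can be converted in polynomial time to a marshalling on $\ell+1$ tracks.
\end{prop}

\begin{proof} Let $\pi$ be grouped. Walk clockwise from $\pi_1$ to $\pi_2$, then to $\pi_3$, and so on, and finally from $\pi_n$ back to $\pi_1$. A closed clockwise walk crosses all links equally often. Looking at link $n$, one sees that the number of crossings is the number of cyclic descents
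\[ \cdes(\pi)=\des(\pi)+\ii_{\pi_n>\pi_1} \leq \des(\pi)+1, \]
where $\ii$ denotes an indicator function. The part of the walk from the first to the last listed car of $D_j$ visits all of $D_j$, so it contains an arc of $D_j$. For different $j$ these parts share no step of the walk. Hence $L \leq \des(\pi)+1$, which gives $L \leq K$.

Conversely take an embedding with loads $\ell_1,\dots,\ell_n \leq \ell$. Form a directed multigraph on $\{1,\dots,n\}$ as follows. For each destination put an edge from the start to the end of its arc, using a loop for a singleton. For each $i$ add $\ell+1-\ell_i \geq 1$ auxiliary edges directed along link $i$. Every link now lies on the paths of exactly $\ell+1$ edges. Comparing the two links at a vertex shows that its indegree equals its outdegree. The auxiliary edges make the graph strongly connected, so it has an Euler circuit.

Delete from the circuit one auxiliary edge from $n$ to $1$. What remains describes a clockwise walk from $1$ to $n$ which crosses link $n$ exactly $\ell$ times. When the walk follows the edge belonging to $D_j$, list the cars of $D_j$ in the order in which they are met. The resulting permutation is grouped. Each of its descents requires a separate crossing of link $n$, so it has at most $\ell$ descents. \end{proof}

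\section{Logarithmic error} \label{round}

This section gives the approximation algorithm. Let $D_1,\dots,D_m$ be any hypergraph on the cycle. Since singletons contribute no load, we discard them, and we assume that at least one set remains.

A {\it fractional embedding} $x$ assigns a weight $x_A \geq 0$ to each arc $A$ of each $D_j$, so that the weights belonging to any one $D_j$ sum to 1. Arcs belonging to different indices $j$ are regarded as distinct. The load of link $i$ is $\ell_x(i)=\sum_A x_A \ii_{i \in A}$. Let $L^*$ be the least congestion of a fractional embedding, and put $\lambda=\lceil L^* \rceil$. Then $1 \leq \lambda \leq L$, and an optimal fractional embedding can be found by linear programming.

Define the {\it excess} of $x$ to be the number of its nonzero weights minus $m$. Thus excess 0 means that $x$ is an embedding. We use the following standard fact. If the polytope of fractional embeddings, possibly with some weights fixed at 0, is cut by $q$ further linear equations or inequalities and remains nonempty, then it has a vertex of excess at most $q$, and such a vertex can be found in polynomial time.

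Write $H_a(i)=\ii_{a \leq i}$. If the arc $A$ runs from $a$ to $b$, then for $1 \leq i \leq n$,
\begin{equation} \label{steps}
\ii_{i \in A} = w_A+H_a(i)-H_b(i),
\end{equation}
where $w_A=1$ if $A$ contains link $n$ and $w_A=0$ otherwise.

Lemma \ref{sparse} reduces the excess to a multiple of the optimum.

\begin{lemma} \label{sparse} One can find in polynomial time a fractional embedding with congestion at most $\lambda+2$ and excess at most $8\lambda$.
\end{lemma}

\begin{proof} The only arc of $D_j$ which avoids link $n$ runs from $a_j=\min D_j$ to $b_j=\max D_j$. For a fractional embedding $y$ define
\[ U_y=\sum y_A(1+H_a+H_{b_j}), \qquad V_y=\sum y_A(H_b+H_{a_j}). \]
Here both sums are over all $j$ and all arcs $A$ of $D_j$ with $w_A=1$, and $a,b$ are the start and end of $A$. By (\ref{steps}),
\[ \ell_y=\sum_j (H_{a_j}-H_{b_j})+U_y-V_y. \]
The functions $U_y$ and $V_y$ are nondecreasing on $\{1,\dots,n\}$.

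Let $x$ be an optimal fractional embedding. The arcs with $w_A=1$ have total weight $\ell_x(n) \leq \lambda$, so $0 \leq U_x \leq 3\lambda$ and $0 \leq V_x \leq 2\lambda$. Consider the fractional embeddings $y$ such that
\[ U_y(i) \leq \lceil U_x(i) \rceil, \qquad V_y(i) \geq \lfloor V_x(i) \rfloor \qquad (1 \leq i \leq n). \]
These include $x$, and they all satisfy $\ell_y \leq \ell_x+2$. By monotonicity it suffices to impose the first inequality at the last index where $\lceil U_x \rceil$ takes each of its values, and the second at the first index where $\lfloor V_x \rfloor$ takes each of its values. This leaves at most $5\lambda+2 \leq 8\lambda$ inequalities, and a vertex has the required properties. \end{proof}

The next lemma halves the excess at bounded cost.

\begin{lemma} \label{halve} Given a fractional embedding $x$ of excess $k$, one can find in polynomial time a fractional embedding $y$ of excess at most $\lceil k/2 \rceil$ such that $|\ell_y(i)-\ell_x(i)| \leq 4$ for all $i$.
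\end{lemma}

\begin{proof} Assume that $k>0$. A set with $s \geq 2$ arcs of positive weight contributes $s-1 \geq s/2$ to the excess. Hence the number $N$ of arcs with $0<x_A<1$ is at most $2k$. List the $2N$ endpoints of these arcs in nondecreasing order, breaking ties arbitrarily. Let $A_s$ be the arc to which the $s$th endpoint belongs, and put $\epsilon_s=1$ if this endpoint is a start and $\epsilon_s=-1$ if it is an end.

Consider fractional embeddings $y$ whose support is contained in that of $x$. These agree with $x$ outside of the $N$ arcs. For $0 \leq r \leq 2N$ set
\[ S_r=\sum_A w_A(y_A-x_A)+\sum_{s=1}^r \epsilon_s (y_{A_s}-x_{A_s}). \]
By (\ref{steps}), each difference $\ell_y(i)-\ell_x(i)$ is one of the numbers $S_r$. Also $S_{2N}=S_0$ and $|S_r-S_{r-1}| \leq 1$.

Impose the equation $S_r=0$ whenever $0 \leq r<2N$ and $r$ is divisible by 8. There are $\lceil N/4 \rceil \leq \lceil k/2 \rceil$ such equations, and $y=x$ satisfies them. Every index in $\{0,\dots,2N\}$ is within 4 of an index at which $S$ vanishes. Thus a vertex $y$ has the required properties. \end{proof}

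Combining the two lemmas gives the first main result.

\begin{theorem} \label{upper} There are deterministic polynomial time algorithms which find
\begin{enumerate}
\item for any hypergraph on a cycle with $L \geq 1$, an embedding of congestion at most $\lambda+4\log_2 \lambda+19 \leq L+4\log_2 L+19$;
\item for any train, a marshalling on at most $K+4\log_2 K+20$ tracks.
\end{enumerate}
\end{theorem}

\begin{proof} Apply Lemma \ref{sparse}, and then apply Lemma \ref{halve} a total of $r=\lceil \log_2 \lambda \rceil+3$ times. Since $8\lambda \leq 2^r$, the excess is now at most 1. So at most one set is still fractional, and choosing any of its arcs raises each load by at most 1. The final congestion is at most
\[ \lambda+2+4r+1 \leq \lambda+4\log_2 \lambda+19. \]
All of the linear programs have bounded integer coefficients on their left hand sides. Passing to a vertex multiplies a common denominator of the weights by a subdeterminant of such a matrix, so all numbers have polynomial length. This proves the first assertion. The second follows from Proposition \ref{euler}, the case in which all destinations are singletons being trivial. \end{proof}

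Brueggeman et al.\ \cite{BFF} give a dynamic program which solves the problem of marshalling on $k$ tracks in time $2^{O(k)}n^{O(1)}$. Together with Theorem \ref{upper} it yields an approximation scheme.

\begin{cor} For $0<\epsilon \leq 1/2$, a marshalling on at most $(1+\epsilon)K$ tracks can be found in time $2^{O(\epsilon^{-1}\log \epsilon^{-1})}n^{O(1)}$.
\end{cor}

\begin{proof} Choose $k_0=O(\epsilon^{-1}\log \epsilon^{-1})$ so that $4\log_2 k+20 \leq \epsilon k$ for all $k \geq k_0$. Run the dynamic program for $k=1,\dots,k_0$. If none of these values suffices, use Theorem \ref{upper}. \end{proof}

\section{Hardness} \label{hard}

This section proves that the error in Theorem \ref{upper} has the best possible order. Subsection \ref{cover} creates a logarithmic gap for a problem about covering a line by intervals. Subsection \ref{trains} transfers the gap to trains with at most four cars per destination.

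\subsection{A covering problem} \label{cover}

A {\it covering instance} consists of cells $1,\dots,R$ and a list of jobs. Each job has two {\it options}, which are nonempty intervals of cells. A {\it selection} chooses one option for each job. The {\it coverage} of a cell is the number of chosen options which contain it.

\begin{prop} \label{gap} Let $\phi$ be a formula in conjunctive normal form with three literals per clause, and let $d \geq 4$ be such that $\phi$ has at most $2^d$ variables and at most $2^d$ clauses. In time $2^{O(d)}$ one can construct a covering instance with at most $5 \cdot 8^d$ jobs and the following properties.
\begin{enumerate}
\item If $\phi$ is satisfiable, some selection gives every cell coverage at least $d$.
\item If some selection gives every cell coverage at least $d-d/16$, then $\phi$ is satisfiable.
\end{enumerate}
\end{prop}

\begin{proof} There are three kinds of cells. First, there is one {\it clause cell} for each clause. Second, for each variable $v$ there are {\it tree cells} $(v,z,i)$, where $z \in \{0,1\}^d$ and $1 \leq i \leq d$. We order these lexicographically. Then for each binary word $u$ of length at most $d$, the cells $(v,z,i)$ for which $z$ begins with $u$ form an interval $T_{v,u}$.

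Third, there are {\it ports}. Each port has a literal and a target cell. A clause cell is the target of three ports, one for each literal of the clause. The tree cell $(v,z,i)$ is the target of one port, whose literal is $v$ if $z_i=0$ and $\bar v$ if $z_i=1$. We order the ports so that those with literal $\xi$ form an interval $S_\xi$.

The jobs are as follows.
\begin{enumerate}
\item[(a)] For each variable $v$, there are $d$ jobs with options $S_v$ and $S_{\bar v}$.
\item[(b)] For each port, there are $d$ jobs whose two options are the port itself and its target.
\item[(c)] For each $v$ and each word $u$ of length less than $d$, there is one job with options $T_{v,u0}$ and $T_{v,u1}$.
\item[(d)] For each $v,z$ and each pair $i,i'$ with $z_i=0$ and $z_{i'}=1$, there is one job whose two options are the cells $(v,z,i)$ and $(v,z,i')$.
\end{enumerate}
Since $d^2 \leq 2^d$, there are at most $2 \cdot 8^d$ jobs of type (b) and at most $8^d$ of each other type.

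Suppose that $\phi$ has a satisfying assignment. Let the jobs of type (a) choose $S_\xi$ for the true literals $\xi$. Let a job of type (b) choose the target if the literal of its port is true, and the port otherwise. This covers all ports and clause cells at least $d$ times. If $v$ is true, it also covers the cells $(v,z,i)$ with $z_i=0$ at least $d$ times. In this case let the jobs of type (c) for $v$ choose $T_{v,u1}$, and let those of type (d) choose the cell whose digit is 1. If $z$ has $k$ ones and $z_i=1$, then $(v,z,i)$ is covered by $k$ jobs of type (c) and $d-k$ jobs of type (d). If $v$ is false, exchange the roles of 0 and 1. This proves the first assertion.

For the second assertion put $t=d/16$, and fix a selection with all coverages at least $d-t$. Let $g_\xi$ be the number of jobs of type (a) which choose $S_\xi$, so that $g_v+g_{\bar v}=d$. A port with literal $\xi$ must be chosen by at least $d-t-g_\xi$ of its own jobs of type (b). Hence
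\begin{equation} \label{port}
\mbox{at most $g_\xi+t$ of these jobs choose the target.}
\end{equation}

Fix a variable $v$. Starting from the empty word $u$, repeatedly append the digit which was not chosen by the job of type (c) for $(v,u)$. This produces a word $z \in \{0,1\}^d$ such that no job of type (c) covers any of the $d$ cells of $T_{v,z}$. Let $k$ be the number of ones in $z$. Summing the coverages of these $d$ cells and using (\ref{port}) gives
\[ d(d-t) \leq (d-k)(g_v+t)+k(g_{\bar v}+t)+k(d-k). \]
Since $g_v+g_{\bar v}=d$, this rearranges to
\[ (k-g_{\bar v})^2+g_v g_{\bar v} \leq 2dt = \frac{d^2}{8}. \]
If $g_v$ and $g_{\bar v}$ were both at least $d/4$, their product would be at least $3d^2/16$. This is impossible, so there is a truth assignment which makes every literal $\xi$ with $g_\xi \geq d/4$ true.

Finally, apply (\ref{port}) to the three ports of a clause. The three corresponding values $g_\xi$ sum to at least $d-4t=3d/4$. One of them is at least $d/4$, so the clause is satisfied. \end{proof}

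\subsection{From coverings to trains} \label{trains}

Keeping the load of a link small is the same as covering it by many omitted gaps. Lemma \ref{transfer} uses this to represent each job by four destinations.

\begin{lemma} \label{transfer} Given a covering instance with $R$ cells and $J$ jobs, and an integer $h \geq 0$, put $M=4J+1$. In time polynomial in $R+J+h$ one can construct a train with at most four cars per destination and the following properties.
\begin{enumerate}
\item If some selection gives every cell coverage at least $h$, then $L \leq M$. If some random selection gives every cell expected coverage at least $h$, then $L^* \leq M$.
\item If $t \geq 0$ and $L \leq M+t$, then some selection gives every cell coverage at least $h-6t$.
\end{enumerate}
\end{lemma}

\begin{proof} The train consists of four consecutive quarters, indexed by $i=0,1,2,3$ modulo 4. A {\it main} destination has one car in each quarter, and is described by the addresses $(p_0,p_1,p_2,p_3) \in \{1,\dots,R+1\}^4$ of these cars. For a job with options $[a,b)$ and $[c,e)$ we create the four main destinations
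\begin{equation} \label{four}
(a,b,c,e), \qquad (b,b,e,e), \qquad (c,e,c,e), \qquad (e,e,e,e).
\end{equation}
For $0 \leq x \leq R$ define the following nonnegative integers, where the sums are over all jobs and as before $H_a(x)=\ii_{a \leq x}$:
\begin{align*}
\beta_0(x) &= h \ii_{x \geq 1}+\sum (H_b(x)+H_e(x)), & \beta_1(x) &= \sum (2-H_b(x)-H_e(x)),\\
\beta_2(x) &= \sum (H_c(x)+H_e(x)), & \beta_3(x) &= \sum (2-2H_e(x)).
\end{align*}

Quarter $i$ is built by listing, for $x=0,\dots,R$ in turn, a block $B(i,x)$ followed by the main cars of that quarter with address $x+1$, in any order. The block $B(i,x)$ has $2(\beta_i(x)+1)$ cars. These are paired, first with last, second with next to last, and so on, into destinations called {\it fillers}. We call the central link of the block the {\it marked link} $(i,x)$. Each filler has a short arc, which stays inside its block and contains its marked link. It also has a long arc, which contains all of the other marked links.

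Let $G_i$ denote the gap of a main destination which runs from quarter $i$ to quarter $i+1$. It contains the marked link $(i,x)$ exactly when $H_{p_i}(x)=1$, and the marked link $(i+1,x)$ exactly when $H_{p_{i+1}}(x)=0$. It contains no marked link of the other two quarters. Given an embedding, let $\gamma_i(x)$ be the number of main destinations whose omitted gap contains $(i,x)$. The main destinations then put load $4J-\gamma_i(x)$ on this link.

For the first assertion, take a selection and give all fillers their short arcs. If a job chooses $[a,b)$, let the destinations (\ref{four}) omit $G_0,G_2,G_2,G_0$ respectively. If it chooses $[c,e)$, let them omit $G_2,G_0,G_0,G_2$. In both cases the contributions of the job to $\gamma_1,\gamma_2,\gamma_3$ are
\[ 2-H_b-H_e, \qquad H_c+H_e, \qquad 2-2H_e. \]
Its contribution to $\gamma_0$ is $H_a+H_e$ in the first case and $H_b+H_c$ in the second. This is $H_b+H_e$ plus the indicator of the chosen option. Thus $\gamma_i(x)=\beta_i(x)$, except that for $x \geq 1$ the difference $\gamma_0(x)-\beta_0(x)$ is the coverage of $x$ minus $h$.

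The marked link $(i,x)$ has load $M+\beta_i(x)-\gamma_i(x)$. No other link inside its block has larger load, and a link which is inside no block has load at most $4J$. The claim about $L$ follows, and the claim about $L^*$ follows by taking expectations.

For the second assertion, take an embedding of congestion at most $M+t$. Let $S$ be a set of at least two marked links. A filler whose marked link is in $S$ contributes at least 1 to the total load on $S$, whichever arc it uses. Therefore
\begin{equation} \label{sets}
\sum_{(i,x) \in S} \gamma_i(x) \geq \sum_{(i,x) \in S} \beta_i(x)-|S|t.
\end{equation}
First take $S=\{(1,0),(3,0)\}$. The left hand side counts the main destinations which omit $G_0$ or $G_2$, and $\beta_1(0)+\beta_3(0)=4J$. So at most $2t$ main destinations omit $G_1$ or $G_3$.

Next fix a cell $x \geq 1$ and let $S$ consist of the four links $(i,x)$. The gap $G_i$ contains exactly $1+H_{p_i}(x)-H_{p_{i+1}}(x)$ of them. This number is at most 2, and for $i=0$ it is at least 1 since $p_0 \leq p_1$. Change every omitted $G_1$ or $G_3$ to $G_0$. This lowers the left hand side of (\ref{sets}) by at most $2t$, so afterwards
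\[ \sum_{i=0}^3 \gamma_i(x) \geq \sum_{i=0}^3 \beta_i(x)-6t = h-6t+\sum (4+H_c(x)-H_e(x)). \]
Now let a job choose $[a,b)$ if its destination $(a,b,c,e)$ omits $G_0$, and $[c,e)$ if that destination omits $G_2$. This selection does not depend on $x$. The first destination in (\ref{four}) contributes to the left hand side 1 plus the indicator that the chosen option contains $x$. The other three contribute $1$, $1+H_c(x)-H_e(x)$ and $1$. Hence the coverage of $x$ is at least $h-6t$. \end{proof}

We can now prove the second main result.

\begin{theorem} \label{lower} Suppose that P$\neq$NP, and let $C$ be any constant. Then no polynomial time algorithm marshals every train on at most $K+\frac{1}{300}\log_2 K+C$ tracks, and no polynomial time algorithm embeds every hypergraph with $L \geq 1$ with congestion at most $L+\frac{1}{300}\log_2 L+C$. Both statements hold even if the sets $D_j$ are disjoint and have at most four elements.
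\end{theorem}

\begin{proof} Given a formula $\phi$, apply Proposition \ref{gap} with the least admissible $d$, and then Lemma \ref{transfer} with $h=d$. This takes polynomial time, and $M+1 \leq 20 \cdot 8^d+2 \leq 2^{3d+5}$.

If $\phi$ is satisfiable, then $L \leq K \leq M+1$ by Proposition \ref{euler}. Either algorithm would then return a solution of value at most
\[ M+1+\frac{3d+5}{300}+C. \]
If $\phi$ is not satisfiable, the second assertion of Lemma \ref{transfer} with $t=d/96$ shows that
\[ K \geq L > M+\frac{d}{96}. \]
Since $\frac{1}{100}<\frac{1}{96}$, the two cases are distinguished once $d$ exceeds a constant. This would decide 3-SAT in polynomial time. \end{proof}

The same construction shows, with no complexity assumption, that every method of rounding fractional embeddings loses a logarithmic term.

\begin{prop} There are trains with $L-L^*$ arbitrarily large and $L-L^* \geq \frac{1}{12}(\log_2 L^*-2)$.
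\end{prop}

\begin{proof} Let $d$ be even. Take the cells $\{0,1\}^d$ in lexicographic order, with only the $2^d-1$ jobs of type (c), and apply Lemma \ref{transfer} with $h=d/2$. A uniformly random selection gives each cell expected coverage $h$, so $L^* \leq M<2^{d+2}$. Every selection leaves some cell uncovered, so $L \geq M+h/6=M+d/12$. \end{proof}

\section{Three permutations} \label{perms}

This section proves the hardness result for the discrepancy of three permutations. As in Subsection \ref{cover}, the aim is to make an intermediate value of a variable cost order $d$. By a {\it deck} we mean an ordered set of $s=2 \cdot 3^d$ cards. Given a coloring $\chi$ of the cards by $\pm 1$ and an ordering of the deck, the {\it prefix function} sends $x \in \{0,\dots,s\}$ to the sum of the colors of the first $x$ cards. We write $\| \cdot \|$ for the maximum norm.

Put $h=s/2$. The {\it cut} of the deck $1,\dots,s$ is the ordering $h+1,\dots,s,1,\dots,h$, and its {\it riffle} is the ordering $1,h+1,2,h+2,\dots,h,s$. Lemma \ref{linear} shows that a prefix function which is nearly invariant under both is nearly linear.

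\begin{lemma} \label{linear} Let $F$ be the prefix function of a colored deck and let $\mu=F(s)/s$. If the prefix functions of the cut and of the riffle are both within $\delta$ of $F$, then $|F(x)-\mu x| \leq 3\delta$ for all $x$.
\end{lemma}

\begin{proof} Put $E(x)=F(x)-\mu x$, and for $0 \leq x \leq h$ put $E'(x)=E(h+x)-E(h)$. The hypotheses give
\[ |E'(x)-E(x)| \leq \delta, \qquad |E(x)+E'(x)-E(2x)| \leq \delta \qquad (0 \leq x \leq h). \]
Since $E(s)=0$, the first inequality at $x=h$ gives $|E(h)| \leq \delta/2$. The two inequalities together show that $2E(x)$ and $2E'(x)$ are both within $2\delta$ of $E(2x)$. Hence $\|E\| \leq \frac{1}{2}\|E\|+\delta+\frac{\delta}{2}$. \end{proof}

The next lemma forces the slope $\mu$ to be near $\pm 1$. The three orderings are a variant of the recursive cyclic shifts of \cite{NNN}, and the increments in the proof are those of a martingale used by Franks \cite{Fr}. What is new is that the three parts are given unequal sizes, so that the bound holds for every slope.

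\begin{lemma} \label{boolean} One can construct in time polynomial in $s$ three orderings of a deck with the following property. If $|\mu| \leq 1$ and a coloring has all three prefix functions within $\delta$ of the function $x \mapsto \mu x$, then $1-|\mu| \leq 12\delta/d$.
\end{lemma}

\begin{proof} Build a ternary tree of depth $d$ whose nodes are sets of cards and whose root is the deck. A node $u$ of size $k$ and depth less than $d$ is partitioned into children $u_0,u_1,u_2$ of sizes
\[ \left\lfloor \frac{k-1}{3} \right\rfloor, \qquad \left\lfloor \frac{k+1}{3} \right\rfloor, \qquad \left\lfloor \frac{k+3}{3} \right\rfloor. \]
These numbers sum to $k$, each is at least $(k-3)/3$, and two of them differ by exactly 1. By induction a node of depth $j$ has size at least $2 \cdot 3^{d-j}-3/2$, so all nodes are nonempty. For $j=0,1,2$, ordering $j$ lists the children of every node in the order $u_j,u_{j+1},u_{j+2}$, with indices modulo 3. The order within a leaf is arbitrary.

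For a set $u$ of cards write $r(u)=\sum_{a \in u} (\chi(a)-\mu)$. For a node $u$ let $P_j(u)$ be the set of cards which precede $u$ in ordering $j$, and define
\[ \Phi(u)=\sum_{j=0}^2 \left( r(P_j(u))+\frac{r(u)}{2} \right). \]
Each summand is the average of the values of $r$ on two prefixes, so $|\Phi(u)| \leq 3\delta$. The child $u_i$ is preceded by no sibling in ordering $i$, by $u_{i+1}$ and $u_{i+2}$ in ordering $i+1$, and by $u_{i+2}$ in ordering $i+2$. Thus
\begin{eqnarray*}
\Phi(u_i)-\Phi(u) & = & r(u_{i+1})+2r(u_{i+2})-\frac{3}{2}\left( r(u_{i+1})+r(u_{i+2}) \right)\\
& = & \frac{r(u_{i+2})-r(u_{i+1})}{2}.
\end{eqnarray*}

Put $\eta=1-|\mu|$. For two children whose sizes differ by 1, the values of $r$ differ by an odd integer plus or minus $\mu$, and so by at least $\eta$ in absolute value. Hence one of the three increments has absolute value at least $\eta/2$. Since the increments sum to 0, one of them is at least $\eta/4$ and another is at most $-\eta/4$. Following increments of the first kind from the root, and then increments of the second kind from the root, one reaches two leaves whose values of $\Phi$ differ by at least $d\eta/2$. Therefore $d\eta/2 \leq 6\delta$. \end{proof}

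We reduce from monotone 2-in-4 SAT. An instance is a list of clauses of four variables each, and one asks for signs $\sigma_v \in \{\pm 1\}$ which sum to 0 on every clause. This problem is NP-complete by Schaefer's dichotomy theorem \cite{Sc}.

\begin{theorem} \label{three} There is a constant $c>0$ such that, given three permutations of $n$ symbols, it is NP-hard to distinguish discrepancy at most 2 from discrepancy greater than $c \log_2 n$.
\end{theorem}

\begin{proof} Take an instance with $q$ clauses, in which the variable $v$ has $o_v \geq 1$ occurrences. We may assume that $q$ is large. Let $d=\lceil \log_2 q \rceil$. For each $v$ create decks $Y_v$, $Z_v$ and $X_{v,i}$, where $i$ is taken modulo $6(o_v+1)$. The symbols are the cards of all of these decks. There are at most $14\sum_v o_v=56q$ decks, so $n \leq 112 \cdot 6^d \leq 2^{10d}$.

A {\it block} interleaves several decks, each taken in a specified ordering. It lists their first cards, then their second cards, and so on. A deck is taken in its original ordering unless we say otherwise. The permutations are indexed modulo 3, and each is the concatenation, in any order, of the blocks assigned to it by the following rules.
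\begin{enumerate}
\item[(a)] For all $v$ and $i$, permutation $i+2$ has a block interleaving $X_{v,i}$ and $X_{v,i+1}$.
\item[(b)] For all $v$ and $i=0,2,4$, permutation $i$ has a block interleaving $X_{v,i}$ and $Y_v$. Here $Y_v$ is taken in its cut, original and riffled ordering respectively.
\item[(c)] For all $v$ and $i=1,3,5$, permutation $i$ has a block interleaving $X_{v,i}$ and $Z_v$. Here $Z_v$ is taken in the three orderings of Lemma \ref{boolean} respectively.
\item[(d)] Suppose that the $j$th entry of a clause is occurrence number $k_j \geq 1$ of the variable $v_j$, for $1 \leq j \leq 4$. Then for $i=0,\dots,5$, permutation $i$ has a block interleaving the four decks $X_{v_j,6k_j+i}$.
\end{enumerate}
The deck $X_{v,i}$ appears in permutations $i+1$ and $i+2$ by rule (a), and in permutation $i$ by exactly one of the other rules. The decks $Y_v$ and $Z_v$ also appear once in each permutation. So we have defined three permutations of the symbols, in polynomial time.

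Suppose that $\sigma$ is a solution of the instance. Give all cards of $X_{v,i}$ the color $(-1)^i\sigma_v$, all cards of $Y_v$ the color $-\sigma_v$, and all cards of $Z_v$ the color $\sigma_v$. Each permutation is then a concatenation of pairs and quadruples with sum 0, so the discrepancy is at most 2.

Conversely suppose that some coloring has all prefix sums at most $t=d/2000$ in absolute value. An initial segment of a block is a difference of two prefixes. Hence in any block, the sum of the prefix functions of the decks has norm at most $2t$. Fix $v$, and let $f_i$ be $(-1)^i$ times the prefix function of $X_{v,i}$. Rule (a) gives $\|f_i-f_{i+1}\| \leq 2t$.

Reverse the colors on $Y_v$ for the moment. By rule (b), its prefix functions in the cut, original and riffled orderings are then within $2t$ of $f_0,f_2,f_4$ respectively. Thus Lemma \ref{linear} applies with $\delta=8t$. It gives $\mu_v \in [-1,1]$ such that $|f_2(x)-\mu_v x| \leq 26t$ for all $x$. Consequently
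\begin{equation} \label{slope}
|f_i(x)-\mu_v x| \leq 26t+2t|i-2| \qquad (0 \leq i \leq 6o_v+5).
\end{equation}
By rule (c) and (\ref{slope}), the three prefix functions of $Z_v$ are within $34t$ of $\mu_v x$. Lemma \ref{boolean} now shows that $1-|\mu_v| \leq 408t/d<1/4$. So there is a sign $\sigma_v$ with $|\sigma_v-\mu_v|<1/4$.

Finally consider a clause and its block in rule (d) with $i=0$. Since $k_j \leq 4q$, the right hand side of (\ref{slope}) at the index $6k_j$ is at most $70qt$. Evaluating at $x=s$ gives
\[ \left| \sum_{j=1}^4 \mu_{v_j} \right| \leq \frac{2t+280qt}{s} \leq \frac{282\,qd}{4000 \cdot 3^d}<1, \]
where we used $qd \leq 2^d d \leq 3^d$. Hence $|\sum_j \sigma_{v_j}|<2$. A sum of four signs is even, so this sum is 0 and $\sigma$ is a solution. Thus an instance with no solution gives discrepancy greater than $d/2000 \geq (\log_2 n)/20000$. \end{proof}

The constant 2 in Theorem \ref{three} cannot be lowered unless P$=$NP. Indeed a coloring has all prefix sums in $\{0,\pm 1\}$ exactly when the symbols in positions $2i-1$ and $2i$ of each permutation have opposite colors, and the existence of such a coloring is a test for bipartiteness.

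\end{document}
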